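\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\T{{\mathcal T}}
\def\M{{\mathcal M}}
\def\Q{{\mathcal Q}}

\begin{document}
\title{Inverse problems for $L^p$--$L^q$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The type set of a convolution operator on $\R^d$ consists of the pairs $(1/p,1/q)$ for which the operator maps $L^p$ to $L^q$. By a theorem of H\"ormander it is convex and symmetric under duality. It is also an $F_\sigma$ set.

We prove that these three properties characterize type sets, endpoints included. For positive compactly supported measures, the only further constraint is that the set contain the diagonal, and we find all the pairs formed by the type set and the Hausdorff dimension of the support. We also characterize the functions giving the number of derivatives gained from $L^p$ to $L^q$ by convolution with a positive measure on the torus.

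The same method yields all the possible ranges of Fourier restriction estimates $L^p(\R^d)\to L^q(\mu)$ with $q\le 2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main statements}

\subsection{Inverse problems for convolution operators}
Fix $d\ge1$. We write $\M(\R^d)$ for the set of nonzero, finite, positive Borel measures with compact support in $\R^d$, $\mathcal S$ for the Schwartz class, and $\dim_H$ for Hausdorff dimension. A pair of exponents $1\le p\le q\le\infty$ is identified with the point $z=(x,y)=(1/p,1/q)$ of the triangle
$$
\T=\{(x,y):0\le y\le x\le1\}.
$$
Duality acts on $\T$ by the reflection $z^*=(1-y,1-x)$. The diagonal $\{x=y\}$ of $\T$ is denoted by $D$.

For a tempered distribution $K$ on $\R^d$, set
$$
\|K\|_z=\sup\{\|K*h\|_q: h\in\mathcal S,\ \|h\|_p\le1\},\qquad
E(K)=\{z\in\T:\|K\|_z<\infty\}.
$$
The set $E(K)$ is the \emph{type set}, or Riesz diagram, of $K$. Nothing is lost by assuming $p\le q$, since no estimate with $p>q$ holds for $K\ne0$. H\"ormander's convexity--symmetry theorem \cite{Ho} states that $E(K)$ is convex and invariant under $z\mapsto z^*$. It is also a countable union of closed sets (Proposition~\ref{nec1}). Thus it belongs to the family
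$$
\mathcal E=\{E\subset\T:\ E\text{ is convex},\ E\text{ is }F_\sigma,\ E^*=E\}.
$$

If $\mu\in\M(\R^d)$, then $D\subset E(\mu)$, and $\mu$ is called \emph{$L^p$-improving} when this inclusion is strict. The systematic study of such measures goes back to Stein \cite{St}. Most of the literature computes or estimates $E(\mu)$ for a given $\mu$. One finds a triangle for the sphere \cite{Lit}, a trapezoid for the moment curve \cite{Ch2}, and, up to the boundary, polygons for general averages along curves \cite{TW}. Cantor measures and Riesz products are treated in \cite{Ob,Ch1,Rit,DHR}, and general obstructions are given in \cite{GHR,Fr}.

Less is known in the opposite direction. Gaudry \cite{Ga} and Cowling and Fournier \cite{CF} constructed operators showing that many inclusions between spaces of convolution operators are strict. For instance, \cite{CF} contains an operator which is bounded on $L^r$ exactly when $r$ lies in a given open interval $(p,p')$. For arbitrary linear operators on $[0,1]$, with no translation invariance, the possible sets of exponents were described by Riemenschneider \cite{Rie}. To our knowledge, it has remained open which sets are type sets of measures, or of convolution operators in general. We solve both problems.

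\begin{thm}\label{short}
A subset of $\T$ is the type set of some $\mu\in\M(\R^d)$ if and only if it belongs to $\mathcal E$ and contains $D$.
\end{thm}

\begin{thm}\label{dist}
A subset of $\T$ is the type set of some tempered distribution on $\R^d$ if and only if it belongs to $\mathcal E$.
\end{thm}

Theorem~\ref{dist} is the converse of H\"ormander's theorem. Theorem~\ref{short} is the case $\alpha=d$ of Theorem~\ref{main} below, combined with Proposition~\ref{nec1}. The latter theorem also prescribes the dimension of the support and the local behavior of the measure.

\medskip

Here is an outline of the construction of $\mu$. Consider the uniform probability on $N^a$ random balls of radius $1/N$, multiplied by $N^{-b}$. On each of the two halves of $\T$, the logarithm of its norm is, wherever it is positive, essentially $\log N$ times an affine function of $z$. When $a$ and $b$ vary, the zero line of this function runs through all the relevant lines. So, for large $N$, one obtains a density whose norm is very small on one side of a prescribed line and very large on the other.

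We add up such densities along a sequence of lines. For this to give the exact endpoints, each point of $E$ must be on the wrong side of only finitely many lines, and each point outside $E$ on the wrong side of infinitely many. A lemma of plane geometry provides such a sequence for every convex $F_\sigma$ set. Finally, each density is replaced by a measure of the required dimension, obtained by sampling it repeatedly at widely separated scales. Copies of the resulting measures are placed near every point of the support.

\subsection{Main statements, and comments}

\subsubsection{Prescription of the type set and of the dimension}
For $0\le\alpha\le d$, let $\T_\alpha$ be the closed triangle with vertices $(0,0)$, $(1,1)$ and
$$
V_\alpha=\Big(\frac{d}{2d-\alpha},\frac{d-\alpha}{2d-\alpha}\Big).
$$
In particular $\T_0=D$ and $\T_d=\T$. The following necessary conditions are classical in substance.

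\begin{pro}\label{nec1}
\begin{enumerate}
\item For every tempered distribution $K$, the function $z\mapsto\|K\|_z$ is logarithmically convex and lower semi-continuous, and $\|K\|_{z^*}=\|K\|_z$. Hence $E(K)\in\mathcal E$.
\item If $\mu\in\M(\R^d)$ and $\dim_H\supp\mu\le\alpha$, then $D\subset E(\mu)\subset\T_\alpha$.
\end{enumerate}
\end{pro}

They turn out to be the only ones.

\begin{thm}\label{main}
Let $0\le\alpha\le d$, and let $E\in\mathcal E$ satisfy $D\subset E\subset\T_\alpha$. There exists $\mu\in\M(\R^d)$ such that
$$
E(\mu)=E\quad\text{and}\quad \dim_H\supp\mu=\alpha .
$$
Both equalities also hold for the restriction of $\mu$ to any open ball which meets $\supp\mu$.
\end{thm}

\begin{rem}
Take a symmetric strictly convex arc joining $(0,0)$ to $(1,1)$ in $\T_\alpha$. Let $E$ be the union of $D$, of the open region between $D$ and the arc, and of any symmetric $F_\sigma$ subset of the arc. Then $E\in\mathcal E$. Thus the endpoint estimates for a measure may hold exactly on a countable dense subset of the critical curve, or exactly on a Cantor set. At the other extreme, $E=\T_\alpha$ gives measures which improve as much as their dimension permits, as the sphere does for $\alpha=d-1$.
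\end{rem}

\subsubsection{Prescription of the gain of regularity}
Here it is convenient to work on $\TT^d=\R^d/\Z^d$, where $\|\cdot\|_z$ is defined in the same way. The \emph{smoothing function} of a finite positive measure $\mu$ on $\TT^d$ is
$$
s_\mu(z)=\sup\{s\in\R:\|(1-\Delta)^{s/2}\mu\|_z<\infty\}\qquad(z\in\T).
$$
It is identically $+\infty$ when $\mu$ has a $C^\infty$ density. Let $\mathcal G(d)$ be the set of concave functions $s:\T\to\R$ such that $s(z^*)=s(z)$, $s(1,1)\ge0$, and
\begin{equation}\label{slopes}
0\le s(x,y)-s(x,y')\le d\,(y-y')\qquad(0\le y'\le y\le x\le 1).
\end{equation}
By symmetry the slopes in $x$ lie in $[-d,0]$, so these functions are Lipschitz.

\begin{pro}\label{nec2}
If $\mu$ does not have a $C^\infty$ density, then $s_\mu\in\mathcal G(d)$.
\end{pro}

\begin{thm}\label{smooth}
Every $s\in\mathcal G(d)$ is the smoothing function of a finite positive measure on $\TT^d$.
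\end{thm}

\begin{rem}
The number $2s_\mu(1/2,1/2)$ is the Fourier dimension of $\mu$. The side $x=1$ of $\T$ carries the Besov regularity of $\mu$, which determines its $L^q$-spectrum for $q\ge1$. The inverse problem for the $L^q$-spectrum alone, for all real $q$, was solved by Barral \cite{Ba}. As in that paper, the proof of Theorem~\ref{smooth} treats a dense sequence of parameters at widely separated scales. Unlike Theorem~\ref{main}, Theorem~\ref{smooth} does not prescribe the points at which the critical estimate holds.
\end{rem}

\subsection{Application to Fourier restriction}
For $1\le p,q\le2$, write $w=(r,t)=(1/q,1/p')$, a point of the square $\Q=[1/2,1]\times[0,1/2]$. For $\mu\in\M(\R^d)$, set
$$
[\mu]_w=\sup\{\|\widehat h\|_{L^q(\mu)}:h\in\mathcal S,\ \|h\|_p\le1\},\qquad R(\mu)=\{w\in\Q:[\mu]_w<\infty\}.
$$
By duality, $R(\mu)$ describes all the extension estimates whose data lie in a space between $L^2(\mu)$ and $L^\infty(\mu)$. Let $\mathcal R$ be the family of convex $F_\sigma$ sets $R\subset\Q$ which contain $[1/2,1]\times\{0\}$ and satisfy
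\begin{equation}\label{stable}
(r,t)\in R,\quad (\tilde r,\tilde t)\in\Q,\quad \tilde t\le t,\quad \tilde t/\tilde r\le t/r\quad\Longrightarrow\quad(\tilde r,\tilde t)\in R .
\end{equation}

\begin{pro}\label{nec3}
For every $\mu\in\M(\R^d)$ one has $R(\mu)\in\mathcal R$.
\end{pro}

\begin{thm}\label{restr}
Every $R\in\mathcal R$ equals $R(\mu)$ for some $\mu\in\M(\R^d)$. If moreover $0<\alpha<d$ and $R\subset\{t<\alpha/(2d)\}$, one can take $\dim_H\supp\mu=\alpha$.
\end{thm}

\begin{rem}
Measures with a sharp range on the single line $q=2$ are known from the work of Chen and Seeger \cite{CS} and of {\L}aba and Wang \cite{LW}. For $d=1$, Li \cite{Li} recently realized on that line both ranges $[1,p_0]$ and $[1,p_0)$, for every $1<p_0<2$. Our use of $\Lambda(p)$ sets comes from \cite{LW}. The condition on $\alpha$ is sharp up to the endpoint, because $\widehat\mu\in L^{p'}$ forces $\dim_H\supp\mu\ge 2d/p'$.
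\end{rem}

\begin{rem}
We do not determine the possible ranges for $q>2$, where further constraints appear. For example, an estimate with $q=p'<\infty$ implies $\mu(B(u,\rho))\le C\rho^d$, hence the estimate with $p=q=2$.
\end{rem}

Section~\ref{prelim} contains two preliminary lemmas. Theorems~\ref{main}, \ref{dist}, \ref{smooth} and \ref{restr} are proved in Sections~\ref{pmain}, \ref{pdist}, \ref{psmooth} and \ref{prestr} respectively. The three propositions are proved in Section~\ref{pnec}, independently of the other results.

\section{Notation, and preliminary facts about convex sets and random samples}\label{prelim}

\subsection{Notation}
Points of $\R^d$ are denoted by $u,v$, and $\widehat h(\xi)=\int e^{-2\pi iu\cdot\xi}h(u)\,du$. The positive constants $c,C$ never depend on the large parameter $N$, nor on $z$ or $w$, unless this is stated.

By symmetry it is enough to consider the half $\T^+=\T\cap\{x+y\ge1\}$ of $\T$. Its vertices are
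$$
O=(1/2,1/2),\qquad I=(1,1),\qquad A=(1,0),
$$
and the barycentric coordinates of $(x,y)$ are $2(1-x)$, $x+y-1$ and $x-y$. Hence the Riesz--Thorin theorem gives, on $\R^d$ and on $\TT^d$,
\begin{equation}\label{RT}
\|K\|_z\le\|\widehat K\|_\infty^{2(1-x)}\,\|K\|_1^{x+y-1}\,\|K\|_\infty^{x-y}\qquad(z\in\T^+).
\end{equation}
If $0\le\nu\le\mu$ are finite measures, then $\|\nu\|_z\le\|\mu\|_z$ and $[\nu]_w\le[\mu]_w$. For $0\le a\le d$, set
$$
\Phi_a(x,y)=d(x-y)-a(1-y).
$$
One has $\Phi_a(O)=-a/2$, $\Phi_a(I)=0$, $\Phi_a(A)=d-a$ and $\Phi_a(V_a)=0$. Therefore $\T_a\cap\T^+=\T^+\cap\{\Phi_a\le0\}$.

\subsection{Cutting out a convex set by half-planes}

\begin{lem}\label{sep}
Let $E\subset\R^2$ be a nonempty bounded convex $F_\sigma$ set. There are affine functions $\ell_k$, $k\ge1$, such that
\begin{enumerate}
\item[(i)] if $z\in E$, then $\ell_k(z)\le-1$ for all large $k$;
\item[(ii)] if $z\notin E$, then $\ell_k(z)\ge1$ for infinitely many $k$.
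\end{enumerate}
\end{lem}

\begin{proof}
Write $E=\bigcup_{n\ge1}E_n$ as an increasing union of nonempty compact convex sets. We construct two families satisfying (i), such that (ii) holds at each $z\notin E$ for at least one of them. It then suffices to interlace them.

\emph{First family.} Suppose we are given countably many compact convex sets disjoint from $E$. List them as $(F_k)$, each being repeated infinitely often. Choose $\ell_k$ with $\ell_k\le-1$ on $E_k$ and $\ell_k\ge1$ on $F_k$. Then (i) holds, and (ii) holds on $\bigcup_k F_k$.

The complement of $\overline E$ is a countable union of closed discs. If $S$ is a compact segment, then $S\cap E$ is convex, so $S\setminus E$ is a countable union of compact segments and points. This settles the case where $\overline E$ is a segment or a point. Otherwise $E$ contains the interior of $\overline E$, and $\Gamma=\partial\overline E$ is a rectifiable Jordan curve. It contains at most countably many maximal nondegenerate segments, which we call edges. The first family handles $\R^2\setminus\overline E$ and all the points of $\Gamma\setminus E$ which lie on an edge.

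\emph{Second family.} Fix $n\ge1$. By a Whitney decomposition, the relatively open set $\Gamma\setminus E_n$ is a countable union of closed arcs $J$ with the following properties. Each $J$ lies in the relative interior of a closed arc $J'\subset\Gamma\setminus E_n$ of length at most $2^{-n-1}\,\mathrm{length}(\Gamma)$, and the arcs $J'$ have bounded overlap. In particular, when $n$ varies, only finitely many of all these arcs $J'$ are longer than a given positive number.

Keep only the pairs $(J,J')$ for which $J'$ is not a segment. The complementary arc is not a segment either, because it is more than half of $\Gamma$. Thus the line through the endpoints of $J'$ crosses the interior of $\overline E$ and meets $\Gamma$ only at these endpoints. It divides $\overline E$ into two parts, one of which is $\conv J'$, and $\Gamma\cap\conv J'=J'$. The compact arc $J$ does not meet this line. So there is an affine function which is at least $1$ on $J$ and at most $-1$ on $\overline E\setminus\conv J'$. The second family consists of these functions, for all $n$ and all the pairs kept.

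A point of $\Gamma\setminus E$ which lies on no edge belongs, for each $n$, to an arc $J$ which was kept. This gives (ii) at such a point. To prove (i), we check that $z\in E$ belongs to only finitely many sets $\conv J'$. If $z\in\Gamma\cap E_m$, only the indices $n<m$ can contribute, and each contributes finitely many arcs. If $z\notin\Gamma$, then $z\in\conv J'$ implies that the length of $J'$ is at least $\mathrm{dist}(z,\Gamma)>0$.
\end{proof}

\begin{cor}\label{sepsym}
Let $E\in\mathcal E$ be nonempty. There are affine functions $\ell_k$, with $\ell_k(O)\le\ell_k(I)$, which satisfy (i) and (ii) for all $z\in\T^+$.
\end{cor}

\begin{proof}
An affine function satisfies $\ell(z)-\ell(z^*)=2(x+y-1)(\ell(I)-\ell(O))$. Take the functions of Lemma~\ref{sep}, and replace $\ell_k$ by $z\mapsto\ell_k(z^*)$ whenever $\ell_k(O)>\ell_k(I)$. On $\T^+$, the new function is $\max(\ell_k(z),\ell_k(z^*))$. Since $E^*=E$, both properties are preserved.
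\end{proof}

\subsection{Random samples}

\begin{lem}\label{sample}
Let $f$ be a bounded, compactly supported probability density on $\R^d$, and let $0\le a\le d$. For every large $N$ there are $n=\lceil N^a\rceil$ points $u_i\in\supp f$ such that $\sigma=n^{-1}\sum_i\delta_{u_i}$ satisfies
\begin{align}
\sigma(B(u,\rho))&\le C(\rho^d+N^{-a}\log N)&&(u\in\R^d,\ \rho>0),\label{balls}\\
|\widehat\sigma(\xi)-\widehat f(\xi)|&\le CN^{-a/2}\log N&&(|\xi|\le N^2).\label{decay}
\end{align}
\end{lem}

\begin{proof}
Choose the points independently with law $f$. Let $Q$ be a cube, and $\pi=\int_Qf$. Then $\mathbb E\,e^{n\sigma(Q)}\le e^{2n\pi}$, so $\mathbb P(n\sigma(Q)\ge2n\pi+\tau)\le e^{-\tau}$. There are $O(N^d)$ dyadic cubes of side between $1/(2N)$ and $1$ which meet $\supp f$. Taking $\tau=(d+1)\log N$, we obtain \eqref{balls} with probability tending to $1$.

By Hoeffding's inequality, for fixed $\xi$ the probability that $|\widehat\sigma(\xi)-\widehat f(\xi)|>n^{-1/2}\log N$ is at most $4e^{-c(\log N)^2}$. Apply this on an $N^{-d}$-net of the ball $|\xi|\le N^2$, whose cardinality is polynomial in $N$. Since $\widehat\sigma-\widehat f$ is $C$-Lipschitz, \eqref{decay} also holds with probability tending to $1$.
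\end{proof}

Fix a smooth probability density $\varphi$ with compact support in $B(0,1)$, and let $\varphi_N=N^d\varphi(N\cdot)$.

\begin{cor}\label{samplenorm}
With $\sigma$ as in Lemma~\ref{sample}, the density $g=\sigma*\varphi_N$ satisfies, for all $z\in\T^+$,
$$
\|g-f*\varphi_N\|_z\le CN^{\Phi_a(z)}\log N\qquad\text{and}\qquad\|g\|_z\ge cN^{\Phi_a(z)}.
$$
\end{cor}

\begin{proof}
Let $K=g-f*\varphi_N$. We have $\|K\|_1\le2$, and \eqref{balls} gives $\|K\|_\infty\le CN^{d-a}\log N$. Also $\|\widehat K\|_\infty\le CN^{-a/2}\log N$, by \eqref{decay} and because $|\widehat\varphi(\xi/N)|\le CN^{-d}$ for $|\xi|>N^2$. Since $-a(1-x)+(d-a)(x-y)=\Phi_a(z)$, the first bound follows from \eqref{RT}.

The function $g*\varphi_N$ has integral $1$, and its support has measure at most $CN^{a-d}$. By H\"older's inequality, $\|g*\varphi_N\|_q\ge cN^{(d-a)(1-y)}$. Dividing by $\|\varphi_N\|_p\le CN^{d(1-x)}$ gives the second bound.
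\end{proof}

\section{Prescription of the type set of a measure: Proof of Theorem~\ref{main}}\label{pmain}

If $\alpha=0$, then $E=D$ and a Dirac mass works. If $E=\T$, then $\alpha=d$ and $\varphi(u)\,du$ works. From now on $\alpha>0$ and $E\ne\T$.

\subsection{A density attached to a half-plane}

\begin{lem}\label{block}
Let $\ell$ be an affine function with $\ell(O)\le\ell(I)\le-1$ and $\ell(A)>0$, and let $\epsilon,\delta>0$. There is a nonzero function $f\ge0$ in $C_c^\infty(B(0,\delta))$ such that, for $z\in\T^+$,
$$
\ell(z)\le-1\ \Longrightarrow\ \|f\|_z\le\epsilon,\qquad\quad \ell(z)\ge1\ \Longrightarrow\ \|f\|_z\ge1/\epsilon .
$$
In particular $\|f\|_1=\|f\|_I\le\epsilon$.
\end{lem}

\begin{proof}
Set
$$
\kappa=\frac{d}{\ell(A)+\ell(I)-2\ell(O)},\qquad a=2\kappa\,(\ell(I)-\ell(O)),\qquad b=-\kappa\,\ell(I).
$$
Then $\kappa>0$, $0\le a<d$ and $b>0$. Comparing values at $O$, $I$ and $A$ shows that $\kappa\ell=\Phi_a-b$. Apply Corollary~\ref{samplenorm} to a smooth probability density supported in $B(0,\delta/2)$, and let $f=N^{-b}g$. Uniformly on $\T^+$,
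$$
cN^{\kappa\ell(z)}\le\|f\|_z\le C\big(N^{\kappa\ell(z)}\log N+N^{-b}\big).
$$
Any large enough $N$ is suitable.
\end{proof}

\subsection{Lowering the dimension}
The next lemma uses repeated random sampling, in the manner of K\"orner \cite{Ko} and of Chen and Seeger \cite{CS}.

\begin{lem}\label{thin}
Let $f\ge0$ be a nonzero function in $C_c^\infty(B(0,\delta))$ with $\|f\|_1\le\epsilon$. There is $\nu\in\M(\R^d)$, with the same mass as $f$ and with support in the open ball $B(0,\delta)$, such that $\dim_H\supp\nu\le\alpha$ and
$$
\|\nu-f\|_z\le2\epsilon\qquad(z\in\T_\alpha).
$$
\end{lem}

\begin{proof}
If $\alpha=d$, take $\nu=f$. Otherwise choose numbers $a_j\in(\alpha,d]$ decreasing to $\alpha$. Then $\Phi_{a_j}(V_\alpha)<0$. Let $f_0=f/\|f\|_1$. Given $f_{j-1}$, apply Lemma~\ref{sample} to it with parameters $a_j$ and $N_j$, obtaining $\sigma_j$, and set $f_j=\sigma_j*\varphi_{N_j}$. By Corollary~\ref{samplenorm},
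$$
\|f_j-f_{j-1}\|_{V_\alpha}\le C_jN_j^{\Phi_{a_j}(V_\alpha)}\log N_j+\|f_{j-1}*\varphi_{N_j}-f_{j-1}\|_{V_\alpha},
$$
where $C_j$ does not depend on $N_j$. The last term tends to $0$ as $N_j\to\infty$, by \eqref{RT}. So we can choose $N_j$ such that the right-hand side is at most $2^{-j}$. We also require $N_{j+1}\ge2N_j$ and $2/N_1<\mathrm{dist}(\supp f,\partial B(0,\delta))$.

Let $\nu_0$ be a weak limit point of $(f_j)$, and $\nu=\|f\|_1\nu_0$. For each $j$, the support of $\nu$ lies within distance $\sum_{i\ge j}1/N_i\le2/N_j$ of the $\lceil N_j^{a_j}\rceil$ atoms of $\sigma_j$. Hence it is contained in $B(0,\delta)$, and its Hausdorff dimension is at most $\alpha$.

For $h\in\mathcal S$, the functions $f_j*h$ converge pointwise to $\nu_0*h$ along a subsequence. Fatou's lemma gives $\|\nu_0-f_0\|_{V_\alpha}\le1$, so $\|\nu-f\|_{V_\alpha}\le\epsilon$. At the two other vertices of $\T_\alpha$ the norm is at most the total variation of $\nu-f$, hence at most $2\epsilon$. We conclude by interpolation.
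\end{proof}

\subsection{Construction of $\mu$}
Take the sequence $(\ell_k)$ of Corollary~\ref{sepsym}. Since $I\in E$, we may assume that $\ell_k(I)\le-1$ for all $k$. We also discard the terms which are less than $1$ on all of $\T^+$. This affects neither (i) nor (ii), and infinitely many terms remain because $E\ne\T$. Each remaining $\ell_k$ satisfies the hypotheses of Lemma~\ref{block}.

We define recursively measures $\mu_k$, compact sets $S_k$ of dimension at most $\alpha$, and open sets $U_k\supset S_k$. Start from $S_0=\{0\}$ and $U_0=B(0,1)$. At step $k\ge1$, choose $0<\delta_k<1/k$ such that the $\delta_k$-neighborhood of $S_{k-1}$ is contained in $U_{k-1}$. Choose a finite set $Y_k\subset S_{k-1}$ which is $\delta_k$-dense in $S_{k-1}$, and let $\epsilon_k=2^{-k}/\#Y_k$. Lemma~\ref{block}, applied to $(\ell_k,\epsilon_k,\delta_k)$, gives a function $f_k$. Lemma~\ref{thin} then gives a measure $\nu_k$. Set
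$$
\mu_k=\sum_{v\in Y_k}\nu_k(\cdot-v),\qquad S_k=S_{k-1}\cup\supp\mu_k .
$$
The set $S_k$ is a compact subset of $U_{k-1}$, of dimension at most $\alpha$. Cover it by finitely many open balls $B_{k,i}$ with $\sum_i(\mathrm{diam}\,B_{k,i})^{\alpha+1/k}\le1/k$, and let $U_k=U_{k-1}\cap\bigcup_iB_{k,i}$. Finally, define
$$
\mu=\sum_{k\ge1}\mu_k .
$$
The mass of $\mu_k$ is at most $2^{-k}$, and $\supp\mu\subset\overline{U_k}$ for every $k$. Hence $\mu\in\M(\R^d)$ and $\dim_H\supp\mu\le\alpha$.

\subsection{Upper bounds for the norms}
Let $z\in E\cap\T^+$. Since $z\in\T_\alpha$, for every $k$ we have
$$
\|\mu_k\|_z\le\#Y_k\,(\|f_k\|_z+2\epsilon_k)<\infty .
$$
For large $k$ we have $\ell_k(z)\le-1$, so $\|\mu_k\|_z\le3\cdot2^{-k}$. Thus $z\in E(\mu)$, and by symmetry $E\subset E(\mu)$.

\subsection{Lower bounds, and restrictions of $\mu$}
Let $B$ be an open ball meeting $\supp\mu$. It contains a point of some $S_j$. Consequently, for every large $k$ there is $v\in Y_k$ with $B(v,\delta_k)\subset B$, and then $\nu_k(\cdot-v)\le\mu_{|B}$.

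Let $z\in\T^+\setminus E$. If $z\notin\T_\alpha$, then $z\notin E(\mu_{|B})$ by Proposition~\ref{nec1}(2). If $z\in\T_\alpha$, then $\ell_k(z)\ge1$ for infinitely many $k$, and for those which are large enough,
$$
\|\mu_{|B}\|_z\ge\|\nu_k\|_z\ge1/\epsilon_k-2\epsilon_k .
$$
So again $z\notin E(\mu_{|B})$. Therefore $E\subset E(\mu)\subset E(\mu_{|B})\subset E$.

Lastly, $\|\nu_k\|_{V_\alpha}<\infty$, and $V_\alpha\notin\T_{\alpha'}$ when $\alpha'<\alpha$. By Proposition~\ref{nec1}(2), $\dim_H\supp\nu_k\ge\alpha$. Hence the supports of $\mu_{|B}$ and of $\mu$ have dimension $\alpha$. \qed

\section{Type sets of distributions: Proof of Theorem~\ref{dist}}\label{pdist}

Necessity is Proposition~\ref{nec1}(1). The empty set is the type set of the polynomial $K(u)=u_1$, because $K*h$ is unbounded and polynomial when $\int h\neq0$. Let $E\in\mathcal E$ be nonempty.

\subsection{A kernel attached to an affine function}
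We use the quadratic phase multipliers familiar from \cite{Ho}. Fix a nonzero $\psi$ with $\widehat\psi\in C_c^\infty$. For $T\ge1$, define $H_T$ by $\widehat{H_T}(\xi)=\widehat\psi(\xi)e^{i\pi T|\xi|^2}$.

The function $H_T$ is the convolution of $\psi$ with a function of modulus $T^{-d/2}$, so $\|H_T\|_\infty\le CT^{-d/2}$. The derivatives of order $j$ of $\widehat{H_T}$ are $O(T^j)$. Hence, by the Cauchy--Schwarz inequality and Plancherel's theorem,
$$
\|H_T\|_1\le CT^{d/2}\,\|(1+|u|/T)^dH_T\|_2\le CT^{d/2}.
$$
Now \eqref{RT} gives $\|H_T\|_z\le CT^{d(y-1/2)}$ on $\T^+$. Conversely, test on a fixed $h\in\mathcal S$ with $\widehat h=1$ on $\supp\widehat\psi$. Since $H_T*h=H_T$ and $\|H_T\|_{q'}\le CT^{d(1/2-y)}$, we get
$$
\|H_T\|_z\ge c\|H_T\|_q\ge c\,\|H_T\|_2^2/\|H_T\|_{q'}\ge cT^{d(y-1/2)}.
$$

An affine function $\ell$ with $\ell(O)\le\ell(I)$ can be written
$$
\ell(z)=\ell(O)+\beta(x-y)+\gamma(y-1/2),\qquad\beta\in\R,\ \gamma\ge0 .
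$$
Replacing $H$ by $\rho^dH(\rho\,\cdot)$ multiplies $\|H\|_z$ by $\rho^{d(x-y)}$. So, with $T=N^{\gamma/d}$ and $\rho=N^{\beta/d}$, the kernel $H=N^{\ell(O)}\rho^dH_T(\rho\,\cdot)$ satisfies
\begin{equation}\label{chirp}
cN^{\ell(z)}\le\|H\|_z\le CN^{\ell(z)}\qquad(z\in\T^+).
\end{equation}

\subsection{Construction of $K$}
Take the sequence $(\ell_k)$ of Corollary~\ref{sepsym}. By \eqref{chirp}, there are $K_k\in\mathcal S$, with $\widehat{K_k}$ supported in some ball $B(0,\rho_k)$, such that on $\T^+$
$$
\ell_k(z)\le-1\ \Longrightarrow\ \|K_k\|_z\le2^{-k},\qquad\quad\ell_k(z)\ge1\ \Longrightarrow\ \|K_k\|_z\ge k .
$$
Choose points $\xi_k$ such that the closed balls $B(\xi_k,2\rho_k)$ are pairwise disjoint, and set
$$
K=\sum_{k\ge1}e^{2\pi i\xi_k\cdot u}K_k(u).
$$
Modulation does not change $\|\cdot\|_z$. So the series converges absolutely for this norm at each $z\in E\cap\T^+$. It then converges in the space of tempered distributions, because Sobolev's inequality gives $|H*h(0)|\le C\|H\|_z\sum_{|m|\le d+1}\|\partial^mh\|_p$. Thus $E\subset E(K)$.

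Fix $\theta\in\mathcal S$ with $\widehat\theta(\xi)=1$ for $|\xi|\le1$ and $\widehat\theta(\xi)=0$ for $|\xi|\ge2$. Multiplication of $\widehat K$ by $\widehat\theta((\xi-\xi_k)/\rho_k)$ isolates the $k$th term of the series, so $\|K_k\|_z\le\|\theta\|_1\|K\|_z$. If $z\in\T^+\setminus E$, the left-hand side is unbounded in $k$, and $z\notin E(K)$. \qed

\section{Prescription of the smoothing function: Proof of Theorem~\ref{smooth}}\label{psmooth}

With $\theta$ as above, let $\Theta_j$ be the operator on $\TT^d$ with multiplier $\widehat\theta(2^{-j}\xi)$. Let $P_0=\Theta_0$, and $P_j=\Theta_j-\Theta_{j-1}$ for $j\ge1$. The kernels of $P_j(1-\Delta)^{s/2}$ have $L^1$ norm $O(2^{js})$, which gives the usual formula
\begin{equation}\label{LP}
s_\mu(z)=\liminf_{j\to\infty}-\frac1j\log_2\|P_j\mu\|_z .
\end{equation}

\subsection{Periodic random densities}

\begin{lem}\label{per}
Let $0<\beta\le\gamma\le d$, $0<\eta\le1/2$, and $\lambda(z)=\gamma(1-x)-\beta(1-y)$. For every large $N$ there is a trigonometric polynomial $G\ge0$ with integral $1$ such that:
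\begin{enumerate}
\item $P_jG=0$ if $2^j\ge8\sqrt d\,N$;
\item $\|P_jG\|_z\le C\,2^{-j\lambda(z)}\log N$ for all $j\ge0$ and $z\in\T^+$;
\item if $z\in\T^+$, $y<1$, and $N$ is large enough depending on $z$, then there is $j$ with $N^{1-\eta}\le2^j\le8\sqrt d\,N$ and $\|P_jG\|_z\ge cN^{-\lambda(z)}/\log N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M=\lceil N^{\gamma/d}\rceil$, $L=\lceil N^{1-\gamma/d}\rceil$ and $a=d(1-\beta/\gamma)$. Apply Lemma~\ref{sample} to the indicator function of $[0,1]^d$, with $M$ in place of $N$, and regard $\sigma$ as a measure on $\TT^d$. Its number of atoms is $O(N^{\gamma-\beta})$. Let $F$ be the product Fej\'er kernel with frequencies in $(-M,M)^d$, and set
$$
G(u)=(\sigma*F)(Lu).
$$
Since $LM\le4N$, (1) holds. From now on $2^j\le8\sqrt d\,N$.

Put $\rho=2^j/L$. Then $\Theta_jG(u)=(\sigma*F*\theta_\rho)(Lu)$, where $\theta_\rho$ is the periodization of $\rho^d\theta(\rho\,\cdot)$. This function is the constant $1$ if $\rho\le1/2$. Otherwise, \eqref{balls} and the rapid decay of $\theta$ bound it by $C(1+\rho^dN^{\beta-\gamma}\log N)$. As $\rho^dN^{\beta-\gamma}\le2^{jd}N^{\beta-d}\le C2^{j\beta}$, we obtain in both cases
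\begin{equation}\label{low}
\|\Theta_jG\|_\infty\le C2^{j\beta}\log N,\qquad\|\Theta_jG\|_1\le C .
\end{equation}
The same bounds hold for $P_jG$, which proves (2) for $j=0$. By \eqref{decay}, for $\xi\ne0$,
$$
|\widehat G(\xi)|\le CN^{-(\gamma-\beta)/2}\log N\le C2^{-j(\gamma-\beta)/2}\log N .
$$
Since $-(\gamma-\beta)(1-x)+\beta(x-y)=-\lambda(z)$, \eqref{RT} gives (2) for $j\ge1$.

For (3), test on $h(u)=F(Lu)$. We have $\|h\|_1=1$, $\|h\|_p\le CN^{\gamma(1-x)}$, and $G*h(u)=(\sigma*F*F)(Lu)$. The nonnegative function $F*F$ has integral at least $c$ over $[-1/M,1/M]^d$. So $G*h$ has integral at least $c$ over a set of measure at most $CN^{\gamma-\beta}M^{-d}\le CN^{-\beta}$. By H\"older's inequality,
$$
\|G*h\|_q\ge cN^{\beta(1-y)}.
$$
Let $j_0$ be the largest integer with $2^{j_0}<N^{1-\eta}$. By \eqref{low},
$$
\|(\Theta_{j_0}G)*h\|_q\le\|\Theta_{j_0}G\|_q\le C\big(N^{(1-\eta)\beta}\log N\big)^{1-y}=o\big(N^{\beta(1-y)}\big).
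$$
The difference $G-\Theta_{j_0}G$ is a sum of $O(\log N)$ terms $P_jG$ with $j>j_0$. One of them therefore satisfies (3).
\end{proof}

\subsection{Supporting affine functions}
Let $s\in\mathcal G(d)$. Let $(z_k)$ run through a countable dense subset of the interior of $\T^+$, each point occurring infinitely often, and let $\eta_k=1/(k+1)$.

By concavity there is an affine function $b+\gamma(1-x)-\beta(1-y)$ which is at least $s$ on $\T$ and equals $s$ at $z_k$. By \eqref{slopes} and symmetry, $\beta$ and $\gamma$ belong to $[0,d]$. Evaluation at $I$ gives $b\ge0$. Evaluation at $z_k^*$, where $s$ takes the same value as at $z_k$, gives $\beta\le\gamma$. Define
$$
\beta_k=(1-\eta_k)\beta+\eta_kd,\qquad\gamma_k=(1-\eta_k)\gamma+\eta_kd,\qquad b_k=b+(d+1)\eta_k,
$$
and $\ell_k(z)=b_k+\gamma_k(1-x)-\beta_k(1-y)$. Then $0<\beta_k\le\gamma_k\le d$, $b_k>\eta_k$, and
\begin{equation}\label{tangent}
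\ell_k\ge s+\eta_k\ \text{ on }\T,\qquad\ell_k(z_k)\le s(z_k)+(2d+1)\eta_k .
\end{equation}

\subsection{Construction of $\mu$ and computation of $s_\mu$}
Let $G_k$ be given by Lemma~\ref{per} for $(\beta_k,\gamma_k,\eta_k)$ and a large integer $N_k$. Let $j_k$ be given by part (3) of that lemma at $z_k$. Set
$$
\mu_k=N_k^{-b_k}G_k,\qquad m_k=N_k^{-\ell_k(z_k)-\eta_k}.
$$
We choose $N_1<N_2<\cdots$ recursively, so large that the following hold:
\begin{enumerate}
\item[(a)] $\|\mu_k\|_1\le2^{-k}$, and $\|P_j\mu_k\|_z\le2^{-k}2^{-js(z)}$ for all $j\ge0$ and $z\in\T^+$;
\item[(b)] $\|P_{j_k}\mu_k\|_{z_k}\ge m_k$;
\item[(c)] $P_{j_k}\mu_i=0$ and $\|P_{j_i}\mu_k\|_{z_i}\le2^{-k}m_i$ for all $i<k$.
\end{enumerate}
Let us check that this is possible. If $P_j\mu_k\ne0$, then $N_k^{-b_k}\le C_kN_k^{-\eta_k}2^{-j(b_k-\eta_k)}$, with $C_k$ independent of $N_k$. Lemma~\ref{per}(2) then gives
$$
\|P_j\mu_k\|_z\le C_k'N_k^{-\eta_k}(\log N_k)\,2^{-j(\ell_k(z)-\eta_k)},
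$$
and (a) follows from \eqref{tangent}. Property (b) follows from Lemma~\ref{per}(3). For (c), note that $2^{j_k}\ge N_k^{1/2}$, and that $\|P_{j_i}\mu_k\|_{z_i}$ is at most a constant depending on $j_i$ times $\|\mu_k\|_1=N_k^{-b_k}$.

Let $\mu=\sum_k\mu_k$. By (a) and \eqref{LP}, $s_\mu\ge s$ on $\T^+$. By (b) and (c), $\|P_{j_k}\mu\|_{z_k}\ge m_k/2$. Moreover $j_k/\log_2N_k\to1$. With \eqref{tangent}, this shows that $s_\mu(z)\le s(z)$ at each point $z$ of the sequence $(z_k)$. Both functions are continuous and symmetric, by Proposition~\ref{nec2}. Hence $s_\mu=s$ on $\T$. \qed

\section{Prescription of restriction ranges: Proof of Theorem~\ref{restr}}\label{prestr}

\subsection{Two known results}
We use the following theorem of Bourgain \cite{Bo}. For $0<t_0<1/2$ and every $N$, there is a set $\Lambda_1\subset\{0,\dots,N-1\}$, of cardinality comparable to $N^{2t_0}$, on which the $L^{1/t_0}(\TT)$ norm of a trigonometric sum is at most $C$ times the $\ell^2$ norm of its coefficients. Here $C$ depends only on $t_0$. By Minkowski's inequality, $\Lambda=\Lambda_1^d$ has the same property on $\TT^d$.

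We also use a theorem of {\L}aba and Wang \cite{LW}. For $0<\alpha<d$, there is a probability measure $\omega$ on $[0,1]^d$, whose support has Hausdorff dimension $\alpha$, such that $[\omega]_{(1/2,t)}<\infty$ for all $t<\alpha/(2d)$.

For the second assertion of Theorem~\ref{restr} we take this measure $\omega$. For the first, we let $\omega$ be Lebesgue measure on $[0,1]^d$. In both cases, if $p$ is the exponent of a point of $R$, then
\begin{equation}\label{discrete}
\Big\|\sum_{l\in\Z^d}c_le^{-2\pi il\cdot v}\Big\|_{L^2(d\omega(v))}\le C_p\,\|(c_l)\|_{\ell^p}.
\end{equation}
Indeed, apply the restriction estimate for $\omega$ to $\sum_lc_l\psi(\cdot-l)$, where $\psi\in\mathcal S$ and $\widehat\psi=1$ on $[0,1]^d$. If $R=\Q$, Lebesgue measure on $[0,1]^d$ is a solution, so we assume $R\ne\Q$.

\subsection{Auxiliary measures}
Given $t_0$ and $N$, let $\sigma$ be the uniform probability on $N^{-1}\Lambda$. Let $\nu$ be the law of $(m+v)/N$, where $m$ is uniform on $\Lambda$ and $v$ is independent with law $\omega$. It is supported in $[0,1]^d$.

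\begin{lem}\label{lambda}
One has $[\nu]_w\ge cN^{d(t-t_0)}$ for all $w\in\Q$, and $[\nu]_w\le CC_p\max(1,N^{d(t-t_0)})$ for all $w\in R$.
\end{lem}

\begin{proof}
For every function $g$ on $N^{-1}\Lambda$,
\begin{equation}\label{local}
\|\widehat{g\sigma}\|_{L^{p'}([0,N]^d)}\le C\max(1,N^{d(t-t_0)})\,\|g\|_{L^2(\sigma)}.
\end{equation}
For $t=t_0$ this is Bourgain's theorem after rescaling, since $N^{dt_0}(\#\Lambda)^{-1/2}\le C$. For $t<t_0$ it follows by interpolation with the trivial case $t=0$, and for $t>t_0$ by H\"older's inequality. Now, for $h\in\mathcal S$ and $m\in\Lambda$,
$$
\widehat h\Big(\frac{m+v}N\Big)=\int_{[0,N]^d}e^{-2\pi iu\cdot m/N}H(u,v)\,du,
$$
where
$$
H(u,v)=e^{-2\pi iu\cdot v/N}\sum_{l\in\Z^d}h(u+Nl)e^{-2\pi il\cdot v}.
$$
Apply the dual of \eqref{local} for fixed $v$, and take the $L^2(\omega)$ norm. By Minkowski's inequality, valid since $p\le2$, and by \eqref{discrete},
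$$
\big\|\,\|H\|_{L^p([0,N]^d,du)}\big\|_{L^2(d\omega)}\le\big\|\,\|H\|_{L^2(d\omega)}\big\|_{L^p([0,N]^d,du)}\le C_p\|h\|_p .
$$
This proves the upper bound for $q=2$. It follows for $q\le2$ because $\nu$ is a probability measure.

For the lower bound, note that $[\nu]_w\ge[\nu]_{(1,t)}\ge\|\widehat\nu\|_{p'}$. We have $\widehat\nu(\xi)=\widehat\sigma(\xi)\widehat\omega(\xi/N)$, and $|\widehat\omega|\ge1/2$ on some ball $B(0,\rho)$. Choose a nonzero $\chi\in C_c^\infty(B(0,\rho))$ with $0\le\chi\le1$ and $\widehat\chi\ge0$. Keeping only the diagonal terms,
$$
\int\chi(\xi/N)|\widehat\sigma(\xi)|^2d\xi=N^d\iint\widehat\chi(N(u-v))\,d\sigma(u)\,d\sigma(v)\ge\frac{cN^d}{\#\Lambda}.
$$
H\"older's inequality on $B(0,\rho N)$ gives $\|\widehat\nu\|_{p'}\ge cN^{dt}(\#\Lambda)^{-1/2}\ge cN^{d(t-t_0)}$.
\end{proof}

\subsection{Construction of $\mu$}
The set $R'=\{\tau w:0\le\tau\le1,\ w\in R\}$ is bounded, convex and $F_\sigma$, and $R'\cap\Q=R$ by \eqref{stable}. Apply Lemma~\ref{sep} to $R'$. We may assume that every $\ell_k$ is at most $-1$ at $(0,0)$ and at $(1,0)$.

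Whenever the coefficient of $r$ in $\ell_k$ is nonnegative, replace $\ell_k(r,t)$ by $\ell_k(1,t)-r/2$. If $(r,t)\in R$, then $(1,t)\in R$ by \eqref{stable}, so (i) still holds on $R$. On $\Q\setminus R$, (ii) still holds with $1/2$ in place of $1$. Discard the terms which are less than $1/2$ on all of $\Q$. The remaining ones are negative at the origin and strictly decreasing in $r$. Hence they have the form
$$
\ell_k(r,t)=\kappa_k(t-t_k-b_kr),\qquad\kappa_k>0,\quad b_k>0,\quad0<t_k<1/2 .
$$

Let $\nu_k$ be the measure of Lemma~\ref{lambda} for $t_0=t_k$ and $N=N_k$. Let $\mu_k$ be the image of $N_k^{-db_k}\nu_k$ under $u\mapsto u/k$. Then $[\mu_k]_w=k^{dt}N_k^{-db_kr}[\nu_k]_w$. As $r\ge1/2$, Lemma~\ref{lambda} gives
$$
[\mu_k]_w\ge c_kN_k^{d\ell_k(w)/\kappa_k}\ \text{ on }\Q,\qquad[\mu_k]_w\le C_kC_p\big(N_k^{d\ell_k(w)/\kappa_k}+N_k^{-db_k/2}\big)\ \text{ on }R,
$$
where $c_k$ and $C_k$ do not depend on $N_k$ or $w$. Choose $N_k$ so large that $\mu_k$ has mass at most $2^{-k}$, that $[\mu_k]_w\ge k$ on $\Q\cap\{\ell_k\ge1/2\}$, and that $[\mu_k]_w\le2^{-k}C_p$ on $R\cap\{\ell_k\le-1\}$.

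Let $\mu=\sum_k\mu_k$. We have $\sup_k[\mu_k]_w\le[\mu]_w\le\sum_k[\mu_k]_w$, so $R(\mu)=R$. The support of $\mu$ consists of the origin and of countably many similar copies of $\supp\omega$. It therefore has the same Hausdorff dimension as $\supp\omega$. \qed

\section{Proofs of Propositions~\ref{nec1}, \ref{nec2} and \ref{nec3}}\label{pnec}

\subsection{Proposition~\ref{nec1}}
(1) By duality,
$$
\|K\|_z=\sup\frac{|K*h_1*h_2(0)|}{\|h_1\|_p\|h_2\|_{q'}},
$$
the supremum being over nonzero $h_1,h_2\in\mathcal S$. Exchanging $h_1$ and $h_2$ gives the symmetry. Each quotient is continuous in $z$, so $\|K\|_z$ is lower semi-continuous, and $E(K)=\bigcup_n\{z:\|K\|_z\le n\}$ is $F_\sigma$. Logarithmic convexity is the Riesz--Thorin theorem; see \cite{Ho}.

(2) The inclusion $D\subset E(\mu)$ is Young's inequality. Let $z\in E(\mu)\cap\T^+$ with $x>y$. If $y=0$, then $z=A$, so $\mu$ has a bounded density and $\alpha=d$. Assume now $1<q<\infty$.

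Test on $h(\cdot/\rho)$, where $\rho=2^{-j}$, $0\le h\in\mathcal S$, and $h\ge1$ on $[-1,1]^d$. On each dyadic cube $Q$ of side $\rho$, the convolution is at least $\mu(Q)$. Hence
$$
\sum_Q\mu(Q)^q\le C\rho^{dq/p-d}=C\rho^{(q-1)\tau},\qquad\tau=\frac{d(x-y)}{1-y}.
$$
For $\tau'<\tau$, the cubes with $\mu(Q)>\rho^{\tau'}$ thus have total mass at most $C\rho^{(q-1)(\tau-\tau')}$. By the Borel--Cantelli lemma, $\mu$-almost every point lies in only finitely many such cubes. The mass distribution principle \cite{Fa} gives $\alpha\ge\tau'$. So $\alpha\ge\tau$, that is, $\Phi_\alpha(z)\le0$.

\subsection{Proposition~\ref{nec2}}
By \eqref{LP}, $s_\mu$ is a lower limit of concave symmetric functions, so it is concave and symmetric. It is nonnegative at $I$ because $\|P_j\mu\|_1$ is bounded. For $y'\le y$, the inequalities of H\"older and Bernstein give
$$
\|P_j\mu\|_{(x,y)}\le\|P_j\mu\|_{(x,y')}\le C2^{jd(y-y')}\|P_j\mu\|_{(x,y)}.
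$$
Together with symmetry, this shows that $s_\mu$ is finite everywhere or nowhere, and that \eqref{slopes} holds in the first case. In the second case $\|P_j\mu\|_\infty$ decays faster than any power of $2^{-j}$, so $\mu$ has a $C^\infty$ density.

\subsection{Proposition~\ref{nec3}}
As above, $[\mu]_w$ is a supremum of continuous functions of $w$, and it is logarithmically convex by the Riesz--Thorin theorem. So $R(\mu)$ is convex and $F_\sigma$. The inequality $\|\widehat h\|_\infty\le\|h\|_1$ gives the points with $t=0$. Interpolating it with the estimate at $(r,t)$ gives the estimate at $(\tau r,\tau t)$ for $0\le\tau\le1$. Since $\mu$ is finite, H\"older's inequality then allows us to increase the first coordinate. For $t>0$, the choice $\tau=\tilde t/t$ yields \eqref{stable}.

\end{document}
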